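\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Haploid algebras and convolution powers]{Haploid algebras in $C^*$-tensor categories and limits of convolution powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carpi, Gaudio, Giorgetti and Hillier that a haploid algebra in a $C^*$-tensor category is rigid exactly when it is equivalent to a Q-system. The Q-system is obtained from two limit points of the normalized convolution powers of the identity morphism. One inequality and the Bolzano--Weierstrass theorem replace the Perron--Frobenius theory of irreducible positive maps. The Frobenius relations and standardness are also proved directly. As a complement, we obtain a limit formula for the equivalence.
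\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An algebra in a tensor category $\cC$ consists of an object $X$, an associative multiplication $m:X\otimes X\to X$ and a unit $\iota:\id_\cC\to X$. When $\cC$ is a $C^*$-tensor category, one may require in addition that $mm^*$ be a scalar. The algebras with this property are the Q-systems, which encode finite index subfactors and extensions of conformal nets, see e.g.\ \cite{Lon94,LR97,BKLR15}. Algebras of a different origin, such as those describing extensions of vertex operator algebras, need not be compatible with the adjoint. One would then like to know when they are at least equivalent to Q-systems.

For haploid algebras, i.e., when $\Hom(\id_\cC,X)=\C\iota$, the answer was found by Carpi, Gaudio, Giorgetti and Hillier \cite[Theorem 3.2]{CGGH23}: this happens exactly when the algebra is rigid in the sense of \cite{KO02}. From this they deduced the unitarity of the holomorphic vertex operator algebras in the Schellekens list. Their theorem is also the input for its extension to separable algebras in \cite{GYZ24}. Here we give a simpler proof of it, in its original generality, cf.\ Theorem \ref{theo:main}.

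The problem is to find a positive invertible solution $T\in\Hom(X,X)$ of
\begin{equation}\label{eq:goal}
T\ast T=\gamma T,\qquad \gamma>0,
\end{equation}
where $R\ast Z:=m(R\otimes Z)m^*$ is the convolution. This formulation goes back to \cite[Section 3.1]{BKLR15}. There it is proposed to iterate $R\mapsto R\ast R$, but the invertibility of the limit is left as a hypothesis. The proof in \cite{CGGH23}, which is the only one known to us, studies the linear map $\Phi(R)=R\ast\one_X$ instead. It decomposes $\Hom(X,X)$ into matrix blocks, shows that $\Phi^2$ is strictly positive, and deduces that $\Phi$ is irreducible. It then applies the noncommutative Perron--Frobenius theorem of Evans and H{\o}egh-Krohn \cite{EH78}, whose existence part provides $T$ and whose uniqueness part gives \eqref{eq:goal}.

Our proof solves \eqref{eq:goal} without passing through an eigenvalue problem. A single inequality shows that the convolution powers of $\one_X$, scaled to norm one, are uniformly invertible. Since $n'=n+(n'-2n)+n$, they have limit points $P$ and $Q$ with
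\[
P\ast Q\ast P=\gamma P ,
\]
and then $T=P\ast Q$ is a solution. No block decomposition, irreducibility, or fixed point theorem is needed. We quote only two general facts about conjugate objects, neither of which involves algebras, cf.\ Proposition \ref{prop:facts}.

The ingredients have the following antecedents. The inequality, Lemma \ref{lem:estimate}, is a quantitative form of the strict positivity of $\Phi^2$ in \cite{CGGH23}, and its proof contains a special case of the Pimsner--Popa inequality \cite[Lemma 2.7]{LR97}. The argument with limit points is a sequential version of the classical fact that a compact semigroup contains an idempotent, see e.g.\ \cite{Num52}. In subfactor planar algebras, where a Q-system is given from the start, convolution idempotents are obtained from Ces\`aro means of powers in \cite[Section 3]{JLW19}. The self-adjointness of contractive idempotents is exploited there too, as it is in our Lemma \ref{lem:special}.

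In Section \ref{sec:prelim}, we fix the terminology and reprove that special algebras are $C^*$-Frobenius. In Section \ref{sec:main}, we prove the theorem. We then add a limit formula for $T$, from which the uniqueness result \cite[Theorem 3.9]{CGGH23} also follows.

\section{Preliminaries on algebras and Q-systems}\label{sec:prelim}

Throughout, $\cC$ is a \textbf{$C^*$-tensor category} whose tensor unit $\id_\cC$ is simple, and we identify $\Hom(\id_\cC,\id_\cC)$ with $\C$. We refer to \cite{LR97,NT13} for background. The category need not be rigid, semisimple or strict. Associators and unitors are omitted from the formulas. By coherence there is only one way to restore them, and, being unitary, they do not affect adjoints, norms or positivity. We write $\one$ for the identity morphism of the object $X$ under consideration. An element of the $C^*$-algebra $\Hom(X,X)$ is \emph{strictly positive} if it is positive and invertible.

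Morphisms $e:X\otimes X\to\id_\cC$ and $i:\id_\cC\to X\otimes X$ solve the \textbf{conjugate equations} for the self-conjugate object $X$ if
\begin{equation}\label{eq:conj}
(\one\otimes e)(i\otimes\one)=\one=(e\otimes\one)(\one\otimes i).
\end{equation}
For the following facts, see \cite[Lemma 3.2]{LR97} and \cite[Theorem 2.2.16]{NT13} respectively. The second one can also be read as the definition of a standard solution.

\begin{prop}\label{prop:facts}
Let $(e,i)$ solve \eqref{eq:conj}.
\begin{itemize}
\item[(a)] $\Hom(X,X)$ is finite dimensional.
\item[(b)] The solution is standard if and only if $i^*(R\otimes\one)i=e(\one\otimes R)e^*$ for all $R\in\Hom(X,X)$.
\end{itemize}
\end{prop}

\begin{defin}
An \textbf{algebra} $A=(X,m,\iota)$ in $\cC$ is given by a morphism $m:X\otimes X\to X$ and a monomorphism $\iota:\id_\cC\to X$ (so that $\iota\neq0$) satisfying
\[
m(m\otimes\one)=m(\one\otimes m),\qquad m(\iota\otimes\one)=\one=m(\one\otimes\iota).
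\]
We always write $e:=\iota^*m$ and $v:=e^*=m^*\iota$. The algebra is \textbf{normalized} if $\iota^*\iota=1$, and \textbf{haploid} if $\Hom(\id_\cC,X)=\C\iota$. A haploid algebra is \textbf{rigid} if there is an $i$ such that $(e,i)$ solves \eqref{eq:conj}.
\end{defin}

In \cite{KO02,CGGH23}, rigidity is defined with the left inverse $\|\iota\|^{-2}\iota^*$ of $\iota$ in place of $\iota^*$. The scalar can be absorbed in $i$.

\begin{defin}
An algebra is \textbf{special} if $mm^*$ is a (necessarily positive) multiple of $\one$. It is \textbf{$C^*$-Frobenius} if
\[
(m\otimes\one)(\one\otimes m^*)=m^*m=(\one\otimes m)(m^*\otimes\one).
\]
It is a \textbf{Q-system} if it has both properties. A Q-system is \textbf{standard} if $(e,v)$ is a standard solution of \eqref{eq:conj}.
\end{defin}

\begin{defin}
An \textbf{equivalence} from an algebra $B=(Y,m_B,\iota_B)$ to $A=(X,m,\iota)$ is an isomorphism $W:Y\to X$ with $Wm_B=m(W\otimes W)$ and $W\iota_B=\iota$. For an invertible $S\in\Hom(X,X)$, we set
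\[
A_S:=(X,m_S,\iota_S),\qquad m_S:=S^{-1}m(S\otimes S),\qquad \iota_S:=S^{-1}\iota,
\]
so that $S$ is an equivalence from $A_S$ to $A$.
\end{defin}

\begin{rem}\label{rem:invariance}
An equivalence $W:B\to A$ clearly preserves the haploid property. For haploid algebras it also preserves rigidity. Indeed, $\iota^*W$ is a non-zero multiple of $\iota_B^*$, hence $e(W\otimes W)$ is a non-zero multiple of $e_B$, and solutions of \eqref{eq:conj} can be transported along $W$.

For a number $t>0$, the \emph{rescaled} algebra $A_t=(X,tm,t^{-1}\iota)$ has the same $e$ and $v$ as $A$, and it is special, or $C^*$-Frobenius, if and only if $A$ is. It is normalized for $t=\|\iota\|$. Moreover, $(A_t)_S=A_{tS}=(A_S)_t$.
\end{rem}

The next lemma is known, see \cite{LR97} and \cite[Lemma 3.7]{BKLR15}. We include a short proof.

\begin{lem}\label{lem:special}
A special algebra is a Q-system. It satisfies
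\begin{equation}\label{eq:mstar}
(\one\otimes m)(v\otimes\one)=m^*=(m\otimes\one)(\one\otimes v),
\end{equation}
and $(e,v)$ solves \eqref{eq:conj}.
\end{lem}

\begin{proof}
After rescaling, $mm^*=\one$. Then $F:=(m\otimes\one)(\one\otimes m^*)$ has norm at most one. By associativity and its adjoint,
\begin{align*}
F^2&=\bigl(m(m\otimes\one)\otimes\one\bigr)\bigl(\one\otimes(\one\otimes m^*)m^*\bigr)\\
&=(m\otimes\one)(\one\otimes mm^*\otimes\one)(\one\otimes m^*)=F.
\end{align*}
An idempotent of norm at most one in a $C^*$-algebra is self-adjoint, so $F=F^*=(\one\otimes m)(m^*\otimes\one)$. Composing this equality on the right with $\iota\otimes\one$ and with $\one\otimes\iota$ gives \eqref{eq:mstar}. Hence, by associativity,
\[
m^*m=(\one\otimes m)(v\otimes m)=\bigl(\one\otimes m(m\otimes\one)\bigr)(v\otimes\one\otimes\one)=F^*=F,
\]
which are the Frobenius relations. Finally, composing the two equalities in \eqref{eq:mstar} on the left with $\one\otimes\iota^*$ and $\iota^*\otimes\one$ respectively gives \eqref{eq:conj} with $i=v$.
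\end{proof}

\section{From convolution powers to Q-systems}\label{sec:main}

We now state and prove \cite[Theorem 3.2]{CGGH23}.

\begin{theo}\label{theo:main}
For a haploid algebra $A=(X,m,\iota)$ in a $C^*$-tensor category with simple tensor unit, the following are equivalent:
\begin{itemize}
\item[(i)] $A$ is rigid;
\item[(ii)] $A$ is equivalent to a Q-system;
\item[(iii)] $A_S$ is a Q-system for some strictly positive $S\in\Hom(X,X)$.
\end{itemize}
Any such Q-system is standard. In \emph{(iii)}, $S$ can be chosen so that $A_S$ is normalized, and then $S^{-1}\iota=\iota$ holds if and only if $A$ is normalized.
\end{theo}

The proof takes place in $\Hom(X,X)$, equipped with the \textbf{convolution}
\[
R\ast Z:=m(R\otimes Z)m^*.
\]
By the algebra axioms and their adjoints, this bilinear product is associative and has $\iota\iota^*$ as its unit. Moreover, $\|R\ast Z\|\leq\|m\|^2\|R\|\|Z\|$, and $R\ast Z\geq0$ whenever $R,Z\geq0$. In particular, convolution with a positive element preserves inequalities. For $n\geq1$, we denote the convolution powers of $\one$ and their normalizations by
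\[
U_n:=\one^{\ast n}=\one\ast\dots\ast\one,\qquad T_n:=U_n/\|U_n\|.
\]
They are well defined, because $\|\iota\|^2\,U_{n+1}\geq U_n\ast\iota\iota^*=U_n$. If $A$ is normalized, this also shows that $U_n\geq\one$ for all $n$.

\begin{lem}\label{lem:estimate}
Let $A$ be normalized, haploid and rigid, with $(e,i)$ solving \eqref{eq:conj}. Then, for every $R\geq0$ in $\Hom(X,X)$,
\[
R\ast\one\ast\one\geq\|i\|^{-2}\|R\|\,\one .
\]
\end{lem}

\begin{proof}
Let $Z:=R\ast\one\geq0$. As $A$ is haploid, $Z\iota=z\iota$ for the number $z=\iota^*Z\iota$. Thus $Z$ commutes with the projection $\iota\iota^*$, and $Z\geq z\,\iota\iota^*$. Convolving with $\one$, we get $Z\ast\one\geq z\one$.

To estimate $z$, put $f:=e(R^{1/2}\otimes\one)$, so that $z=ff^*=\|f\|^2$. By \eqref{eq:conj}, $R^{1/2}=(f\otimes\one)(\one\otimes i)$, and therefore $\|R\|\leq z\|i\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
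Obviously (iii) implies (ii), and (ii) implies (i) by Lemma \ref{lem:special} and Remark \ref{rem:invariance}. Assume (i). To prove (iii) we may rescale $A$, and so suppose it normalized.

\textit{First step: the $T_n$ are uniformly invertible.}
For $n\geq3$, we have $U_n=U_{n-2}\ast\one\ast\one$. Hence $\|U_n\|\leq\|m\|^4\|U_{n-2}\|$, while $U_n\geq\|i\|^{-2}\|U_{n-2}\|\one$ by Lemma \ref{lem:estimate}. It follows that
\begin{equation}\label{eq:uniform}
c\one\leq T_n\leq\one\qquad\forall n\geq3,\qquad\text{where } c:=\|i\|^{-2}\|m\|^{-4}>0 .
\end{equation}

\textit{Second step: two limit points.}
As $\Hom(X,X)$ is finite dimensional, some subsequence $T_{n_k}$ converges, say to $P$. Thinning it out, we can assume that $l_k:=n_{k+1}-2n_k\geq3$ for all $k$. Since $n_k+l_k+n_k=n_{k+1}$,
\[
T_{n_k}\ast T_{l_k}\ast T_{n_k}=\gamma_k\,T_{n_{k+1}},
\]
where $\gamma_k$ is the norm of the left-hand side. Let $k\to\infty$ through a set of indices along which $T_{l_k}$ converges, say to $Q$. Both $T_{n_k}$ and $T_{n_{k+1}}$ still tend to $P$, so
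\[
P\ast Q\ast P=\gamma P,\qquad \gamma:=\|P\ast Q\ast P\| .
\]
By \eqref{eq:uniform}, $P,Q\geq c\one$. Hence $\gamma\geq c^3>0$, and $T:=P\ast Q\geq c^2U_2\geq c^2\one$ is strictly positive. Moreover,
\[
T\ast T=(P\ast Q\ast P)\ast Q=\gamma T .
\]
With $S:=T^{1/2}$, this reads $m_Sm_S^*=S^{-1}(T\ast T)S^{-1}=\gamma\one$. Thus $A_S$ is a Q-system by Lemma \ref{lem:special}, and (iii) is proved.

\textit{Third step: normalization and standardness.}
Let $A$ and $S$ be as in (iii), with $A$ not necessarily normalized. Multiplying $S$ by a positive number, we make $A_S$ normalized. Since $A$ is haploid and $S$ is strictly positive, $S^{-1}\iota=\alpha\iota$ with $\alpha>0$. Then $\alpha^2\iota^*\iota=1$, so $\alpha=1$ if and only if $A$ is normalized.

It remains to see that a haploid Q-system, which we again denote by $(X,m,\iota)$, is standard. For $R\in\Hom(X,X)$, write
\[
m(R\otimes\one)v=\tau(R)\iota,\qquad m(\one\otimes R)v=\tau'(R)\iota,
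\]
with $\tau(R),\tau'(R)\in\C$. By \eqref{eq:mstar} and associativity,
\begin{equation}\label{eq:absorb}
\begin{split}
R\ast\one&=m\bigl(m(R\otimes\one)v\otimes\one\bigr)=\tau(R)\one,\\
\one\ast R&=m\bigl(\one\otimes m(\one\otimes R)v\bigr)=\tau'(R)\one .
\end{split}
\end{equation}
Computing $\one\ast R\ast\one$ in two ways gives $\tau(R)=\tau'(R)$. Hence $m(R\otimes\one)v=m(\one\otimes R)v$, and composing with $\iota^*$ yields the condition in Proposition \ref{prop:facts}(b).
\end{proof}

We close with two complements, which were not used above. The first says that, once the theorem is known, the subsequences can be dispensed with. Its proof is Doeblin's classical argument for Markov chains.

\begin{prop}\label{prop:limit}
Let $W$ be an equivalence from a Q-system $B=(Y,m_B,\iota_B)$ to a haploid algebra $A$. Then the normalized powers $T_n$ of $A$ converge to $WW^*/\|W\|^2$.
\end{prop}

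\begin{proof}
Rescaling $B$ and $W$, we can assume that $m_Bm_B^*=\one_Y$. The map $R\mapsto WRW^*$ carries the convolution of $B$ to that of $A$, and it sends $(W^*W)^{-1}$ to $\one_X$. So it suffices to show that, for strictly positive $R\in\Hom(Y,Y)$, suitable positive multiples of the powers $R^{\ast n}$ in $B$ converge to $\one=\one_Y$.

By \eqref{eq:absorb}, the linear functional $\tau=\tau'$ of $B$ is multiplicative for $\ast$, and $\tau(\one)=1$. For $Z\geq0$ we have
\[
Z=Z\ast\iota_B\iota_B^*\leq\|\iota_B\|^2\,Z\ast\one=\|\iota_B\|^2\tau(Z)\one .
\]
In particular $\tau(R)>0$, and we may assume $\tau(R)=1$. Write $R=(1-q)\one+qZ$ with $0<q<1$ and $Z\geq0$. Then $\tau(Z)=1$, so $Z\ast\one=\one\ast Z=\one\ast\one=\one$ and
\[
R^{\ast n}=(1-q^n)\one+q^nZ^{\ast n},\qquad 0\leq Z^{\ast n}\leq\|\iota_B\|^2\one .
\]
Hence $R^{\ast n}\to\one$.
\end{proof}

\begin{rem}
For a rigid haploid algebra, one can therefore take $S=(\lim_nT_n)^{1/2}$ in Theorem \ref{theo:main}(iii). The iteration $R\mapsto R\ast R$ of \cite[Section 3.1]{BKLR15}, started at $\one$ and normalized at each step, produces the subsequence $T_{2^k}$. Thus it converges, and its limit is invertible.

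Proposition \ref{prop:limit} also gives back the main assertion of \cite[Theorem 3.9]{CGGH23}: an equivalence $W:B\to A$ between normalized haploid Q-systems is unitary. Indeed, in this case $T_n=\one$ for all $n$, so $W/\|W\|$ is unitary, and $W\iota_B=\iota$ forces $\|W\|=1$.
\end{rem}

\end{document}
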